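\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Almost all matroids are non-orientable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The proportion of orientable matroids among the matroids on $n$ elements is shown to tend to $0$. More strongly, $-1=1$ holds in the Tutte group of almost every matroid, so almost no matroid is representable over any hyperfield or tract in which $-1\neq1$. The same is true of almost every sparse paving matroid.
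\end{abstract}

\maketitle

\section{Introduction}

An \emph{orientation} of a rank-$r$ matroid $M$ on $E$ is an alternating map $\chi\colon E^r\to\{0,1,-1\}$ that is non-zero exactly on the ordered bases, such that for all $w\in E^{r-2}$ and $a,b,c,d\in E$ the products
\begin{equation}\label{eq:GP}
\chi(w,a,b)\chi(w,c,d),\qquad-\chi(w,a,c)\chi(w,b,d),\qquad\chi(w,a,d)\chi(w,b,c)
\end{equation}
either all vanish or include both signs \cite[Theorem~3.6.2]{OM}. A matroid that has an orientation is \emph{orientable}.

Let $m(n)$ be the number of matroids on $E=\{1,\ldots,n\}$. A property holds for \emph{almost all} matroids if only $o(m(n))$ of them fail it. Nelson \cite{Nelson} proved that almost all matroids are non-representable over every field. We prove the corresponding statement for oriented matroids.

\begin{theorem}\label{thm:main}
Almost all matroids are non-orientable.
\end{theorem}

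Nelson's theorem comes from a count: there are at most $2^{n^3/4}$ representable matroids for large $n$. Counting also settles orientability in each fixed rank $r\ge3$, where there are $2^{\Theta(n^{r-1})}$ oriented matroids \cite[Section~7.4]{OM} and $2^{\Theta(n^{r-1}\log n)}$ matroids \cite{PPfixed}. When the rank is not fixed, there is no such gap. With logarithms to base $2$, the bounds of Graham and Sloane \cite{GS} and of Bansal, Pendavingh and van der Pol \cite{BPP} read
\begin{equation}\label{eq:count}
\frac1n\binom n{\lfloor n/2\rfloor}\le\log m(n)\le\frac{2+o(1)}n\binom n{\lfloor n/2\rfloor},
\end{equation}
and the orientable matroids alone already attain this lower bound (Proposition~\ref{prop:many}).

Theorem~\ref{thm:main} is predicted by the case of the Fano plane in the following conjecture of Mayhew, Newman, Welsh and Whittle \cite{MNWW}.

\begin{conjecture}\label{conj:minor}
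Each fixed sparse paving matroid is a minor of almost all matroids.
\end{conjecture}

Pendavingh and van der Pol \cite{PPbases} proved this for uniform matroids, and van der Pol \cite{Pol} showed that almost every matroid has $M(K_4)$ or the rank-$3$ whirl as a minor. These minors are all orientable. Our proof does not exhibit a fixed minor. It finds a contradiction among the relations that the circuit-hyperplanes impose on $\chi$. These relations hold in the Tutte group of Dress and Wenzel \cite{DW}, so the proof gives more.

\begin{theorem}\label{thm:tutte}
Almost all matroids, and almost all sparse paving matroids, satisfy $-1=1$ in their Tutte group. In particular, they have no weak representation over any tract in which $-1\ne1$.
\end{theorem}

Tracts, introduced by Baker and Bowler \cite{BB}, include all hyperfields and partial fields. Theorem~\ref{thm:main} is the case of the sign hyperfield. Other cases are that almost no matroid is weakly orientable in the sense of Bland and Jensen \cite{BJ}, and that almost no matroid underlies a complex matroid in the sense of Anderson and Delucchi \cite{AD}.

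Our starting point is the proof by Pendavingh and van der Pol \cite{PPsym} that almost all sparse paving matroids are asymmetric. They force a basis to become a circuit-hyperplane and relax the circuit-hyperplanes in its way. They also point out that in a general matroid the other non-bases obstruct this operation. We remove that obstruction for typical bases, and we bound the cost of the operation sharply enough to compare it with the number of generators of a large part of the Tutte group.

\section{Preliminaries}

\subsection{Matroid enumeration}

Call a matroid \emph{admissible} if all its circuits and cocircuits have at least $48$ elements. We use two results of Pendavingh and van der Pol.

\begin{theorem}[{\cite[Theorem~16]{PPcompare}, \cite[Section~2.1]{PPsym}}]\label{thm:rank}
Almost all matroids, and almost all sparse paving matroids, have rank $r$ with $|r-n/2|\le\sqrt n$.
\end{theorem}

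\begin{theorem}[\cite{PPbases}]\label{thm:girth}
Almost all matroids have girth $\Omega(\log n)$. Hence, by duality, almost all matroids are admissible.
\end{theorem}

Until the end of Section~\ref{sec:proofs}, $n$ is large and $|r-n/2|\le\sqrt n$. Put $V=\binom Er$ and $N=|V|=\Theta(2^n/\sqrt n)$. The number of families of at most $t$ subsets of $E$ is at most
\begin{equation}\label{eq:families}
n^{6t}(1+n^{-6})^{2^n}\le n^{6t}\,2^{O(N/n^5)}.
\end{equation}

\subsection{The Johnson graph}

The Johnson graph $J$ has vertex set $V$, two vertices being adjacent if they share $r-1$ elements. We write $\Gamma(X)$ and $\Gamma[X]$ for the open and closed neighbourhoods of $X$, and likewise for sets of vertices. A \emph{row} consists of the vertices containing a given $(r-1)$-set, and a \emph{column} of those contained in a given $(r+1)$-set. The word \emph{clique} always means a row or a column.

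Each clique has $(1/2+o(1))n$ vertices, and each edge lies in one row and one column. Two cliques share at most two vertices, and a vertex outside a clique has at most two neighbours in it. A stable set contains at most two common neighbours of any two vertices. The sum of the elements modulo $n$ is a proper colouring of $J$ \cite{GS}, so any $p$ vertices include a stable set of size at least $p/n$.

Let $M$ have rank $r$. A clique is \emph{full} if it consists of non-bases. By submodularity, two adjacent non-bases lie in a common full clique. The non-bases induce a subgraph of $J$, whose isolated vertices form the set $W(M)$ of circuit-hyperplanes. We call its other components \emph{clusters}. A vertex $X$ is \emph{free} if $\Gamma[X]$ consists of bases.

\begin{lemma}[{see \cite[Lemma~1.2]{PPbases}}]
Turning any set of components of non-bases into bases (\emph{relaxing} them) gives a matroid. So does turning a stable set $P$ of free vertices into non-bases.
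\end{lemma}

We denote the latter matroid by $M+P$. For $P\subseteq V$, let $M^P$ be obtained by relaxing all components that meet $\Gamma[P]$. Then $M^P+P$ is defined for every stable set $P$.

\subsection{Stable sets}

We use the Kleitman--Winston method \cite{KW} in a form close to that of \cite{BPP,PPcompare}.

\begin{lemma}\label{lem:container}
One can assign to each stable set $W$ of $J$ sets $S,A$ with $S\subseteq W\subseteq S\cup A$, such that $|S|\le6Nn^{-3/2}$, $|A|\le5N/n$, and $J[A]$ has maximum degree at most $\sqrt n$. Every $W'$ with $S\subseteq W'\subseteq W$ is assigned the same $S$ and $A$.
\end{lemma}

\begin{proof}
Order $V$, and start with $S=\emptyset$ and $A=V$. While $J[A]$ has maximum degree above $\sqrt n$, take its first vertex $X$ of maximum degree. If $X\in W$, add $X$ to $S$ and delete $\Gamma[X]$ from $A$. Otherwise delete only $X$. The run is the same for $W'$.

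If $|A|=\alpha N\ge5N/n$, then convexity over the rows shows that $J[A]$ has average degree at least $r(\alpha(n-r+1)-1)\ge\alpha n^2/10$. So $|A|$ falls below $5N/n$ after $O(Nn^{-2}\log n)$ additions to $S$. At most $5Nn^{-3/2}$ additions follow.
\end{proof}

For a matroid $M$, the letters $S$ and $A$ refer to the stable set $W=W(M)$.

\subsection{The Tutte group}

Let $\Lambda$ be the additive abelian group generated by $\eps$ and by symbols $[t]$, one for each $r$-tuple $t$ of distinct elements. The relations are $2\eps=0$, and $[t']=[t]+\eps$ when $t,t'$ differ by a transposition. Thus $\Lambda/\langle\eps\rangle=\Z^V$. An element \emph{avoids} $P\subseteq V$ if its image in $\Z^V$ vanishes on $P$.

A \emph{ratio} is an element $\rho(y;e,f)=[y,e]-[y,f]$, where $|y|=r-1$. Its \emph{ends} are the vertices $y+e$ and $y+f$. Given an ordered $(r-2)$-set $w$, write $[ab]=[w,a,b]$. For distinct $a,b,c,d\notin w$, the element
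\[
Q(ab|cd)=[ac]-[ad]-[bc]+[bd]
\]
is a \emph{square at} the vertex $w+a+b$. Its four \emph{corners} are the vertices that occur in it, and it is \emph{inside} $F\subseteq E$ if $a,b,c,d\in F$. It is a difference of two ratios in two ways:
\[
Q(ab|cd)=\rho(w+a;c,d)-\rho(w+b;c,d)=\rho(w+c;a,b)-\rho(w+d;a,b).
\]
We count the squares at a vertex up to sign. Expanding gives
\begin{equation}\label{eq:three}
Q(ab|cd)+Q(ac|db)+Q(ad|bc)=\eps.
\end{equation}

For $W,K\subseteq V$, let $R(W,K)$ be the subgroup generated by the squares at vertices of $W$ with all corners in $K$, and let $R(W)=R(W,V)$. Call $M$ \emph{consistent} if $\eps\notin R(W(M))$.

The squares at circuit-hyperplanes are among the defining relations of the Tutte group \cite{DW}, in which $\eps$ plays the role of $-1$. So $-1=1$ in the Tutte group of an inconsistent matroid. Concretely, let $\chi$ be an orientation of $M$, or a weak Grassmann--Pl\"ucker function for $M$ over a tract. If $w+a+b$ is a non-basis, then the first term of \eqref{eq:GP} vanishes and the other two must cancel. Hence $\chi$ defines a homomorphism that sends $R(W(M))$ to $1$ and $\eps$ to $-1$.

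\begin{lemma}\label{lem:irredundant}
Let $R$ be a subgroup of $\Lambda$ and let $G\subseteq V$. Suppose that each of $v_1,\ldots,v_s$ is congruent modulo $R+\langle\eps\rangle$ to a signed sum of at most $t$ vertices of $G$, where $t\ge1$. If no $v_i$ lies in the group generated by $R$ and the others, then $s\le1+|G|(1+\log t)$.
\end{lemma}

\begin{proof}
Represent the $v_i$ modulo $R$ by elements of $\Z^G\oplus\Z/2$ of $\ell_1$-norm at most $t$. A maximal linearly independent subfamily has at most $|G|$ members. By Hadamard's inequality, it generates a subgroup of index at most $2t^{|G|}$ in the group generated by the whole family. Each further member at least halves this index.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Outline of the proofs}

Let $\MM$ be the set of all rank-$r$ matroids on $E$, or the set of all sparse paving ones. Both sets are closed under the operations $M^P$ and $M+P$, and the members of the second are admissible. By Theorems~\ref{thm:rank} and~\ref{thm:girth}, Theorems~\ref{thm:main} and~\ref{thm:tutte} follow from the next result.

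\begin{theorem}\label{thm:consistent}
The set $\NN$ of admissible consistent matroids in $\MM$ has size $o(|\MM|)$, uniformly for $|r-n/2|\le\sqrt n$.
\end{theorem}

Suppose for a contradiction that $|\NN|=\Omega(|\MM|)$ along some sequence of pairs $(n,r)$. Throughout this section, asymptotics refer to that sequence, $M$ is uniformly random in $\NN$, and \emph{whp} means with probability $1-o(1)$. We use the assumption as follows: if pairs $(M,\text{object})$ are mapped into $\MM$ so that each image has at most $t$ preimages, then the expected number of objects is $O(t)$.

Sections~\ref{ss:clusters} and~\ref{ss:cost} show that forcing a typical basis $X$ to be a circuit-hyperplane loses at most $d(X)+o(n)$ bits, where $d(X)\le n/2+o(n)$ is a certain degree. Sections~\ref{ss:cores} and~\ref{ss:transport} find many ratios that are generated, modulo $R(W)$, by far fewer than $2^{-d(X)}N$ elements. A square at $X$ formed from such ratios must usually lie in $R(W)$ already, since otherwise $X$ would be too easy to recognise after forcing it. This is proved in Section~\ref{ss:forcing}. In Section~\ref{ss:end}, these extra relations lead to a contradiction, either at once or after forcing two more vertices.

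\subsection{Non-bases that are not circuit-hyperplanes}\label{ss:clusters}

A cluster is \emph{large} if it has at least $n^{5/4}$ vertices, and \emph{small} otherwise. A non-basis is \emph{shallow} if it has rank $r-1$, and \emph{pure} if it lies in exactly one full clique. A full clique is \emph{plain} if at most $\sqrt n$ of its vertices are not pure. Every clique through a non-basis of rank below $r-1$ is full, so plain cliques consist of shallow vertices.

We replace clusters by stable sets from which they can be reconstructed. This idea, and that of recognising a full clique from a few of its vertices, come from \cite{PPcompare,PPbases}. Here the side information has to be small compared with the clusters themselves.

\begin{lemma}\label{lem:large}
Whp fewer than $N/n^3$ vertices lie in large clusters.
\end{lemma}

\begin{proof}
Let $U$ be the union of the large clusters, suppose that $p=|U|\ge N/n^3$, and put $h=\lfloor n^{1/20}\rfloor$.

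\emph{Step 1: a part of $U$ with a short description.}
Associate a \emph{block} with each $Z\subseteq E$. It is the set of vertices containing $Z$ if $|Z|<r$, the set of vertices contained in $Z$ if $|Z|>r$, and $\Gamma[Z]$ if $|Z|=r$. Blocks are unions of cliques, and cliques are blocks.

A set $H\subseteq U$ \emph{forces} the row of $y$ if $\{e\notin y:y+e\notin H\}$ has at most $n/4$ elements and contains no cocircuit. Forced columns are defined dually. Forced cliques are full and lie in $U$. To \emph{close} $H$ is to add forced cliques for as long as possible. As $M$ is admissible, each clique has either no vertices or at least $48$ vertices outside a closed set.

Greedily choose blocks contained in $U$ that cover at least $n^{3/2}$ new vertices, and close their union to get $H_0$. Each block contained in $U$ has fewer than $n^{3/2}$ vertices outside $H_0$.

Let $X\in U\setminus H_0$ be shallow, with circuit $Z$. Any $47$ elements of $X\setminus Z$ can be replaced, one at a time, by elements outside $X$ without entering $H_0$. So the block of $Z$ has at least $\binom{|X\setminus Z|}{47}$ vertices outside $H_0$, and hence $|X\setminus Z|\le h$. Dually, $|\cl(X)\setminus X|\le h$. It follows that
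\begin{enumerate}
\item[(i)] $X$ lies in at most $h$ full rows and at most $h$ full columns;
\item[(ii)] a clique through $X$ that is not full contains at most $h$ other non-bases;
\item[(iii)] a full clique through $X$ has at most $h$ vertices that are not shallow.
\end{enumerate}

Next, pick each shallow vertex of $U$ independently with probability $n^{-5/4}$. For each picked vertex, choose at most two blocks in $U$ that cover all full cliques through it, using its circuit and its closure. Let $L$ be a full clique that is not plain, contains a shallow vertex of $U\setminus H_0$, and has at most $h$ vertices in $H_0$. By (iii), $L\setminus H_0$ contains $h+1$ disjoint groups of at least $n^{2/5}$ shallow vertices that are not pure. Each such vertex lies in another full clique, which has at least $n/3$ shallow vertices outside $L$. Each group thus gives at least $n^{7/5}/6$ vertices, any one of which, if picked, covers a member of the group. So with probability at least $1-n^{-5}$, more than $h$ vertices of $L$ are covered. If this fails, choose $L$ itself as a block.

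Finally choose a full clique in each large cluster. For some outcome we have chosen at most $4pn^{-5/4}$ blocks in all. Fix such an outcome, and let $H$ be the closure of the union of the blocks. Call a clique \emph{rich} if it has more than $h$ vertices in $H$. Then $H$ meets every large cluster, and
\begin{enumerate}
\item[(iv)] every full clique through a shallow vertex of $U\setminus H$ is plain or rich.
\end{enumerate}

\emph{Step 2: many stable sets.}
Start with $H^*=H$ and $T=\emptyset$, and let $O$ denote the current set of shallow vertices of $U\setminus H^*$. While $O\neq\emptyset$, do the first of the following that applies, selecting cliques by a fixed rule.
\begin{enumerate}
\item[(A)] If a plain clique meets $H^*$ but is not contained in it, choose any of its pure vertices.
\item[(B)] Take a full clique $L$ that meets $O$ and is not plain. If at least $24$ vertices of $L\cap O$ lie in no plain clique, choose any of them.
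\item[(C)] Otherwise, add $L$ to $H^*$.
\end{enumerate}
In (A) and (B), add the chosen vertex to $T$ and all full cliques through it to $H^*$. After each step, close $H^*$. The set $H^*$ is always a union of full cliques, so each chosen vertex lies outside it, and $T$ is stable. A plain clique that is not contained in $H$ can enter $H^*$ only by its own step (A).

The clique $L$ in (B) exists, since otherwise $O$ would be a union of clusters disjoint from $H$. Moreover $|L\cap O|\ge48$. Indeed, suppose not, with $L$ the row of $y$, say. By (iii), fewer than $48+h$ vertices of $L$ lie outside $H^*$. As $L$ is not forced, there is a cocircuit disjoint from $y$ whose elements $e$ all satisfy $y+e\notin H^*$. These vertices are shallow, and there are at least $48$ of them.

Consequently, each step (C) is followed by at least $12$ steps (A). If there are $a$ steps (A) and $b$ steps (B), there are at most $a/12$ steps (C). Under uniformly random choices, such a run has probability at most $(3/n)^a24^{-b}$. So for some pair $(a,b)$, which we fix for $M$, there are at least $(n/3)^a24^b/(N+1)^2$ runs.

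For each run, (i) shows that $U\setminus\Gamma[T]$ contains a stable set of size at least $p/n-2h(a+b)$. Let $T'$ be any subset of it. Obtain $M'$ by relaxing $U$ and adding $T\cup T'$. Two different runs first differ by choosing different vertices of one clique, so all these matroids $M'$ are distinct.

\emph{Step 3: reconstruction.}
Suppose we are given $M'$, the circuits and cocircuits of $M$ of size at most $n/4$, the blocks of Step~1, and the cliques of the steps (C). We compute $H$. Let $H'$ be the union of $H$, those cliques, and all rich cliques that contain a non-basis of $M'$ outside $H$. These rich cliques are full by (ii), so $H'\subseteq U$.

By (iv), $H'$ contains all cliques added in steps (B), and all shallow vertices of $T'$. It also contains every other $Y\in T'$: the block $\Gamma[Y]$ has fewer than $n^{3/2}$ vertices outside $H$, so some clique through $Y$ is rich.

Now alternately close $H'$ and look for a non-basis $Y\notin H'$ of $M'$ with a neighbour in $H'$. Such a $Y$ was chosen in a step (A). Its full clique is one of the two cliques through $Y$ and that neighbour. One bit tells us which, and we add it to $H'$. This ends after at most $a$ bits. By induction along the run, the final $H'$ contains $H^*$, and hence all shallow vertices of $U$.

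We now know a set of non-bases of $M$ that includes all shallow ones. The bases of $M$ form one component of its complement in $J$, so one basis suffices to determine $M$.

\emph{Step 4: counting.}
There are at most $2^{0.82n}$ sets of size at most $n/4$. By \eqref{eq:families}, for given $(p,a,b)$ each $M'$ arises from at most
\[
2^a\,n^{a/2}\,n^{24pn^{-5/4}}\,2^{O(N/n^5)}
\]
matroids. We have $(n/3)^a24^b\ge2^an^{a/2}\cdot2^{a+b}$ and $a+b+\max\{0,p/n-2h(a+b)\}\ge p/(2hn)$. So the parameters $(p,a,b)$ occur with probability at most
\[
2^{-p/(2hn)+O(pn^{-5/4}\log n)+O(N/n^5)}\le2^{-N/n^5}.
\]
There are at most $(N+1)^3$ triples $(p,a,b)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\nu_t$ be the expected number of small clusters with exactly $t$ full cliques. Then $\sum_tt^2\nu_t=O(Nn^{-5/2})$.
\end{lemma}

\begin{proof}
If $X$ lies in two full rows, then $X$ has a dependent $(r-2)$-subset or rank at most $r-2$, and its cluster has $\Omega(n^2)$ vertices. The same holds for columns. So a small cluster has $t=O(n^{1/4})$ full cliques, each with at least $n/3$ pure vertices outside $A$. Choose one such vertex in each clique, to get a stable set $T$. Let $M^-$ be obtained by relaxing the cluster, and let $M'=M^-+T$.

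Some $Y\in T$ lies in $S(M')$, for otherwise Lemma~\ref{lem:container} would give $T\subseteq A(M')=A(M)$. Given $M'$, $Y$ and the full clique through $Y$, the other cliques are found with one bit each, as in Step~3 above. Hence $(n/3)^t\nu_t=O(Nn^{-3/2}\cdot n2^t)$, which suffices for $t\ge2$.

For $t=1$, the cluster is a clique through $Y$ that consists of free vertices of $M^-$. The cases in which there are at most $10$ such cliques contribute $O(Nn^{-3/2})$ to $(n/3)\nu_1$. Otherwise six of them are rows or six are columns, and we can add six neighbours of $Y$ to $M^-$ as circuit-hyperplanes in at least $(n/3)^6$ ways. The result and $Y$ determine $M^-$. So there are at most $(3/n)^6N|\MM|$ such pairs $(M^-,Y)$, and they contribute $O(Nn^{-5})$.
\end{proof}

\subsection{The cost of forcing a circuit-hyperplane}\label{ss:cost}

Call a vertex $X$ \emph{ordinary} if
\begin{itemize}
\item $X$ is a basis, and $\Gamma[X]$ meets no large cluster;
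\item the small clusters that meet $\Gamma[X]$ contain at most $n^{3/4}$ full cliques in total;
\item $\Gamma(X)$ contains at most $n^{3/4}$ vertices of $S$ and at most $n^{3/4}$ edges of $J[A]$.
\end{itemize}
A cluster with $t$ full cliques meets $\Gamma[X]$ for at most $tn^3$ vertices $X$, and an edge lies in fewer than $n$ neighbourhoods. By Lemmas~\ref{lem:container} and~\ref{lem:small}, the three quantities above have expectation $O(\sqrt n)$ for a random $X$. With Lemma~\ref{lem:large}, this shows that whp all but $o(N)$ vertices are ordinary.

Let $C$ be the set of vertices in $A$ that are free or are circuit-hyperplanes. Put $d(X)=|C\cap\Gamma(X)|$ if $X$ is ordinary, and $d(X)=n$ otherwise. For ordinary $X$, counting row by row gives
\begin{equation}\label{eq:dmax}
d(X)\le|A\cap\Gamma(X)|\le r+n^{3/4}=n/2+o(n).
\end{equation}

\begin{lemma}\label{lem:cost}
Fix a matroid $M_0$ and a set $P$ of at most $17$ vertices. Consider the matroids $M$ with $M^P=M_0$ in which all vertices of $P$ are ordinary.
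\begin{enumerate}
\item[(a)] At most $2^{o(n)}\bigl(\sum_{j\le t}\binom nj\bigr)^{|P|}$ of them have $|W\cap\Gamma(X)|\le t$ for all $X\in P$.
\item[(b)] For a given $X\in P$, at most $2^{t+(|P|-1)n/2+o(n)}$ of them have $d(X)\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the full cliques of the relaxed clusters so that each meets $\Gamma[P]$ or an earlier clique, and list $S\cap\Gamma[P]$. There are $O(n^{3/4})$ entries with $n^{O(1)}$ choices each, so there are $2^{o(n)}$ lists. We now know a set between $S$ and $W$, and hence we know $A$. It remains to specify the subset $W\cap A\cap\Gamma(X)$ of $A\cap\Gamma(X)$ for each $X\in P$. This gives (a).

For (b), specify this subset with $n/2+o(n)$ bits for each vertex of $P$ other than $X$. We then know the matroid $M_1$ obtained from $M$ by relaxing $W\cap A\cap\Gamma(X)$. The missing circuit-hyperplanes are among the vertices of $A\cap\Gamma(X)$ that are free in $M_1$. Each such vertex is in $C$ or is adjacent to a missing one. So there are at most $d(X)+2n^{3/4}$ of them.
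\end{proof}

Our first application uses a small configuration. It is an instance of the method of summing Menelaus relations over a triangulated surface, see Richter-Gebert \cite{RG} and Fomin and Pylyavskyy \cite{FP}.

Take an octahedron with antipodal pairs of vertices $a_0a_1$, $b_0b_1$, $c_0c_1$. Assign a point $p(xx')$ to each edge $xx'$. Put $p(a_0b_0)=c_0$, $p(b_0c_0)=a_0$ and $p(c_0a_0)=b_0$, and use new points for the other nine edges. Take the ten distinct triples $\{x,x',p(xx')\}$. For each of the seven faces other than $a_0b_0c_0$, take also the triple of points assigned to its edges. Any two of these $17$ triples share at most one point. The system is $3$-partite, with $p(xx')$ in the class of the letter missing from $xx'$. A \emph{copy} of it is a set of $17$ vertices $Z\cup\tau$, where $Z$ is an $(r-3)$-set and $\tau$ runs over the triples, embedded in $E\setminus Z$. Copies are stable sets.

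\begin{lemma}\label{lem:gadget}
If $P$ is a copy, then $\eps\in R(P)$.
\end{lemma}

\begin{proof}
Omit $Z$ from the symbols and work modulo $R(P)$. For a directed edge $xx'$ with point $p$, the element $\kappa(x,x')=[p,x,y]-[p,x',y]$ does not depend on the point $y\notin\{x,x',p\}$. Also $\kappa(x',x)=-\kappa(x,x')$.

Consider a face other than $a_0b_0c_0$, with triple $\{p,p',p''\}$. The squares at this triple give $\kappa(x,x')=[p,p',x]-[p,p',x']$ for each of its three edges. So $\kappa$ sums to $0$ around the face. Around $a_0b_0c_0$ the sum is
\[
[c_0,a_0,y]-[c_0,b_0,y]+[a_0,b_0,y]-[a_0,c_0,y]+[b_0,c_0,y]-[b_0,a_0,y]=\eps.
\]
The sum over all eight coherently oriented faces is $0$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\delta=10^{-3}$. Whp all but $o(N)$ vertices have at least $\delta n$ neighbours in $W$.
\end{lemma}

\begin{proof}
Fix $\theta>0$, and suppose that at least $\theta N$ ordinary vertices have fewer neighbours in $W$. For $\Omega(N)$ sets $Z$ of size $r-3$, the triples that extend $Z$ to such a vertex have density at least $\theta/2$. By a theorem of Erd\H{o}s \cite{Erdos}, a large triple system of positive density contains any fixed $3$-partite one. So these vertices contain $\Omega(N)$ copies $P$.

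Map $(M,P)$ to $M'=M^P+P$. Since $M$ is consistent, every copy in $W(M')$ meets $P$. So $M'$ leaves $n^{O(1)}$ possibilities for $P$. For each, Lemma~\ref{lem:cost}(a) leaves at most $2^{n/5+o(n)}$ possibilities for $M$. Our supposition therefore has probability at most $2^{n/5+o(n)}/N=o(1)$.
\end{proof}

\subsection{Sets with few generators}\label{ss:cores}

This subsection is deterministic. Let $W$ be any stable set and let $F\subseteq E$. Given $K\subseteq V$, say that $Y\in W$ \emph{serves} its neighbour $B$ if $B$ is a corner of at least $|F|^2/100$ squares at $Y$ that are inside $F$ and have all corners in $K$. Call $K$ a \emph{$(W,F,k)$-core} if each of its vertices is served by at least $k$ vertices. A union of such cores is again one, so every subset of $V$ contains a largest core.

\begin{lemma}\label{lem:core}
Let $|F|$ and $k$ be $\Omega(n)$, and let $V'\subseteq V$ have $N-o(N)$ vertices. Suppose that each $B\in V'$ has $|B\cap F|=(1/2+o(1))|F|$ and has at least $13k$ neighbours $Y\in W$ with $B\triangle Y\subseteq F$. Then $V'$ contains a $(W,F,k)$-core with $N-o(N)$ vertices.
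\end{lemma}

\begin{proof}
Consider the squares inside $F$ at vertices of $W$, and let $t(B)\le n^3$ be the number with corner $B$. Delete $V\setminus V'$. Then repeatedly delete any vertex $B$ for which fewer than $t(B)/8$ of these squares still have all their corners. Let $t$ be the sum of $t(B)$ over the deleted vertices. Counting each destroyed square when it first loses a corner gives $t\le4(o(Nn^3)+t/8)$, so $t=o(Nn^3)$. As $t(B)=\Omega(n^3)$ on $V'$, only $o(N)$ vertices are deleted.

Each relevant neighbour of a surviving $B$ contributes $(1/4+o(1))|F|^2$ to $t(B)$. So the fraction of them that serve $B$ is at least $1/8-4/100-o(1)>1/13$.
\end{proof}

\begin{lemma}\label{lem:generators}
Let $K$ be a $(W,F,k)$-core and let $0<\theta<1/2$. There is a set $G\subseteq K$ with
\[
|G|\le\bigl((2\theta)^k+2k\exp(-\theta|F|/200)\bigr)N
\]
such that each $B\in K$ is congruent modulo $R(W,K)+\langle\eps\rangle$ to a signed sum of at most $3^{n^2}$ vertices of $G$ that agree with $B$ outside $F$.
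\end{lemma}

\begin{proof}
Give the elements of $F$ independent uniform weights in $[0,1]$, and order them by weight. The \emph{height} of $B$ is the sum of the positions of the elements of $B\cap F$. Consider the squares inside $F$ at vertices of $W$ with corners in $K$. Let $G$ consist of the vertices of $K$ that are not the strictly highest corner of any such square. Heights are at most $n^2$, so the last assertion follows by induction on the height.

Call an element \emph{low} if its weight is below $\theta$, and \emph{high} if it is above $1-\theta$. Fix $B\in K$ and $k$ vertices $Y=B-j+i$ that serve it. The pairs $\{i,j\}$ are disjoint because $W$ is stable. So, except with probability $(2\theta)^k$, some pair has $j$ not low and $i$ not high.

For each $Y$, the squares through $B$ correspond to at least $|F|^2/100$ pairs $(i',j')$ with $i'\in Y$ and $j'\notin Y$. At least $|F|/200$ elements $i'$ occur in at least $|F|/200$ pairs each. So, except with probability $2\exp(-\theta|F|/200)$, some pair has $i'$ high and $j'$ low. If none of these exceptions occurs, then $B=Y-i+j$ is higher than the other corners $Y-i+j'$, $Y-i'+j$ and $Y-i'+j'$ of some square. This bounds the expectation of $|G|$.
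\end{proof}

Let $P$ be a single vertex or a pair of vertices at distance $2$. Call $P$ \emph{critical} for $(W,K)$ if some element of $R(W,K)$ that avoids $P$ is not in $R(W\setminus\Gamma[P],K)$.

\begin{lemma}\label{lem:critical}
If $K$ is a $(W,E,k)$-core with $k\ge\delta n/40$, then at most $2^{-\Omega(n)}N$ sets are critical for $(W,K)$.
\end{lemma}

\begin{proof}
Squares at vertices outside $\Gamma[P]$ avoid $P$. So if $P$ is critical, some $v\in R(W\cap\Gamma[P],K)$ avoids $P$ and is not in $R(W\setminus\Gamma[P],K)$. The coefficients of a square on $P$ form one of at most nine vectors. Hence the combinations of squares that avoid $P$ are generated by combinations of bounded size, and we may take $v$ to be a signed sum of $O(1)$ squares.

Choose an $n^{-O(1)}$ fraction $P_1,\ldots,P_s$ of the critical sets at mutual distance at least $5$. Let $P^*$ be their union, and let $v_1,\ldots,v_s$ be the corresponding elements. Put $W'=W\setminus\Gamma[P^*]$. Each $v_i$ involves only vertices of $K\setminus P^*$, and is not in the group generated by $R(W',K)$ and the other $v_j$. The set $K\setminus P^*$ is a $(W',E,k-4)$-core. Now apply Lemma~\ref{lem:generators} with $\theta=1/4$, and then Lemma~\ref{lem:irredundant}.
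\end{proof}

\subsection{Equal ratios}\label{ss:transport}

We return to the random matroid $M$. Independently of $M$ and of each other, give each vertex colour $2$ with probability $1/n$, colour $3$ with probability $1/n$, and colour $1$ otherwise. The colouring stays fixed when we modify $M$. Let $W_i$ be the set of circuit-hyperplanes of colour at most $i$. Let $K_j$ be the largest $(W_1,E,\lfloor\delta n/20\rfloor-j)$-core, and put
\[
K=K_0,\qquad R_1=R(W_1,K_1),\qquad R_2=R(W_2,K_3).
\]
Then $R_1\subseteq R_2\subseteq R(W)$. None of these objects depends on the colours of the bases. By Lemmas~\ref{lem:dense} and~\ref{lem:core}, whp $|K|=N-o(N)$. By Lemmas~\ref{lem:container} and~\ref{lem:dense}, whp $|C|=\Theta(N/n)$, and all but $o(N)$ vertices have at least $(\delta-o(1))n$ neighbours in $C$.

Call $Y\in C$ \emph{settled} if $R(\{Y\},K)\subseteq R_1$.

\begin{lemma}\label{lem:settled}
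Whp all but $o(N/n)$ vertices of $C$ are settled.
\end{lemma}

\begin{proof}
The vertices of $C\cap W_1$ are settled, and the expected size of $W\setminus W_1$ is $O(N/n^2)$. Let $Y\in C$ be free and of colour $1$, and put $M'=M+Y$. Then $K_0(M)\subseteq K_0(M')\subseteq K_1(M)$. So if $Y$ is not settled in $M$, it is critical for $(W_1(M'),K_0(M'))$. By Lemma~\ref{lem:critical}, the expected number of such $Y$ is at most $2^{-\Omega(n)}N$. Whether a free vertex is settled does not depend on its colour.
\end{proof}

A neighbour $Y\in C$ of a vertex $B$ is \emph{clean} for $B$ if neither clique through $B$ and $Y$ contains another vertex of $C$. Each $B$ has at most $r$ clean neighbours. Each $Y\in C$ lies in $O(\sqrt n)$ cliques that contain another vertex of $C$, so $O(N\sqrt n)$ adjacent pairs $(Y,B)$ are not clean. Hence
\begin{equation}\label{eq:edges}
\text{any set of $o(N)$ vertices sends $o(Nn)$ edges to $C$.}
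\end{equation}

We define an auxiliary bipartite graph. Its \emph{upper nodes} are the triples $(Y,e,f)$ with $Y\in C$ and distinct $e,f\notin Y$. Its \emph{lower nodes} are the triples $(Y',e,f)$ with $Y'\in C$ and distinct $e,f\in Y'$. Their \emph{traces} are $Y$ and $Y'-e-f$ respectively. These two nodes are joined by a \emph{link} with \emph{pair} $\{i,i'\}$ if
\begin{itemize}
\item $Y'=Y-i-i'+e+f$, and $Y$ and $Y'$ are settled;
\item the four common neighbours of $Y$ and $Y'$, the \emph{corners} of the link, are ordinary and lie in $K$;
\item $Y$ and $Y'$ are clean for each corner.
\end{itemize}
By the last condition, the pairs of the links at any one node are disjoint. So upper nodes have degree at most $r/2$, and lower nodes at most $(n-r)/2$.

A node $(Y,e,f)$ \emph{carries} the ratio $\rho(y;e,f)$ if both ends of the ratio lie in $K$, and $y$ contains or is contained in the trace of the node. The ratios carried by a settled node differ by squares at $Y$, and linked nodes carry a common ratio. Thus in a component with at least one link, \emph{all carried ratios are congruent modulo $R_1$}.

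For a component $\sigma$ with $|\sigma|$ nodes and $\ell_\sigma$ links, put
\[
\mu=\frac{4\ell_\sigma}{n|\sigma|},
\]
and give each node of $\sigma$ this value. The degree bounds imply $\mu\le1/2$. For an upper node $(Y,e,f)$, let $D$ be the average of $d(Y-x+e)/n$ over $x\in Y$. The next lemma ties $\mu$ to the cost of forcing.

\begin{lemma}\label{lem:average}
Whp $\sum_{\text{\rm all nodes}}\mu=2\sum_{\text{\rm upper nodes}}D+o(Nn)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of links, and let $\Sigma$ be the sum of $d(B)^2$ over the ordinary vertices. The left side is $4\ell/n$. By \eqref{eq:edges}, the sum of $D$ is $\Sigma/n+o(Nn)$. So we need $2\ell=\Sigma+o(Nn^2)$.

There are $\Sigma+o(Nn^2)$ triples $(B,Y,Y')$ with $B$ ordinary and with distinct clean neighbours $Y=B-e+i$ and $Y'=B-i'+f$. Each link arises from two of them, one for each corner containing $e$. We bound the triples that give no link. Given $(B,Y)$, the vertex $Y'$ is determined by $i'$, and also by $f$. So only $O(\sqrt n)$ choices of $Y'$ produce a corner for which $Y$ is not clean. The same holds with $Y$ and $Y'$ exchanged. Of the other triples, $O(n)$ have a given $Y$ and a given corner, and likewise for $Y'$. By \eqref{eq:edges} and Lemma~\ref{lem:settled}, $o(Nn^2)$ of them fail the remaining conditions.
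\end{proof}

We also need components to be spread out. The proof of the next lemma is modelled on the entropy proof of the edge-isoperimetric inequality for the cube. Put $\psi(a,b)=4ab/(a+b)$ for $a,b\ge0$, with $\psi(0,0)=0$. This function is increasing, Lipschitz, concave and homogeneous, and hence superadditive. A link is \emph{inside} $F$ if its pair is contained in $F$.

\begin{lemma}\label{lem:entropy}
Let $F\subseteq E$, and let $\sigma$ be a component with $\ell_F>0$ links inside $F$. Choose one of these links uniformly, and let $Z$ be the common intersection of its two traces with $E\setminus F$. Then the entropy of $Z$ satisfies
\[
\ell_F\,\mathbf H(Z)\ge\sum\psi(p_F,q_F).
\]
The sum is over the links of $\sigma$ that are not inside $F$, and $p_F,q_F$ are the numbers of links inside $F$ at the upper and the lower node of the link.
\end{lemma}

\begin{proof}
Let $x\in E\setminus F$, and let $Z'$ be a set of elements of $E\setminus F$ below $x$. Among the links inside $F$ whose set $Z$ has initial part $Z'$ below $x$, let $a$ have $x\in Z$ and let $b$ have $x\notin Z$. The binary entropy of $t$ is at least $4t(1-t)$, so the chain rule gives $\ell_F\mathbf H(Z)\ge\sum_{x,Z'}\psi(a,b)$.

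Assign each link that is not inside $F$ to $(x,Z')$, where $x$ is the least element of its pair outside $F$, and $Z'$ is the common part of its traces in $E\setminus F$ below $x$. The links assigned to $(x,Z')$ have no node in common, because their pairs all contain $x$. Their upper traces contain $x$ and their lower traces do not. So $a\ge\sum p_F$ and $b\ge\sum q_F$, summed over these links. Superadditivity completes the proof.
\end{proof}

\subsection{Forcing one or two vertices}\label{ss:forcing}

Fix a small constant $u>0$, and put $c=u^2$ and $k=\lfloor\delta cn/20\rfloor$. We require that $4c<\delta$, and that for large $n$
\begin{equation}\label{eq:u}
(2\sqrt u)^{k-2}+2k\exp\bigl(-\sqrt u\lfloor un\rfloor/200\bigr)\le2^{-4cn}.
\end{equation}
This is possible because the two exponents on the left have orders $u^2\log(1/u)\,n$ and $u^{3/2}n$. Call a ratio \emph{$\lambda$-deep} if it is carried by a node with $\mu\ge\lambda-c$.

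\begin{proposition}\label{prop:one}
Fix $\lambda\in[\delta,3/5]$. Consider the squares at vertices $X$ with $d(X)\le\lambda n$ that are a difference of two $\lambda$-deep ratios. Whp all but $o(Nn^4)$ of them lie in $R_2$.
\end{proposition}

\begin{proof}
Choose $F\subseteq E$ of size $\lfloor un\rfloor$ uniformly at random. Put each subset of $E\setminus F$ into a family $\ZZ$ independently with probability $2^{-(\lambda-3c)n}$. A vertex $X$ is \emph{selected} if $X\setminus F$ lies in $\ZZ$, possibly after removing one element. Whp $o(N)$ vertices are selected. Let $I$ be the largest $(W_1,F,k)$-core in $K$.

Of any $t\le n$ disjoint pairs, the number contained in $F$ differs from $ct$ by $O(\sqrt n)$ in expectation. So Lemmas~\ref{lem:dense} and~\ref{lem:core} give $|I|=N-o(N)$ whp.

\emph{Step 1: whp all but $o(Nn^2)$ of the $\lambda$-deep ratios are congruent modulo $R_1$ to a ratio whose ends are selected vertices of $I$.}
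There are $\Theta(Nn)$ nodes. Let $\deg_F$ count the links inside $F$ at a node. Whp $\sum|\deg_F-c\deg|=o(Nn^2)$, and $o(Nn^2)$ links have a corner outside $I$. After discarding components with $o(Nn)$ nodes in total, both quantities are $o(n|\sigma|)$ within each component $\sigma$.

Let $\sigma$ be a remaining component with $\mu\ge\lambda-c$. Then $\ell_\sigma=\Theta(n|\sigma|)$ and $\ell_F=(c+o(1))\ell_\sigma$. Write $p,q$ for the degrees of the two nodes of a link. Replacing $\psi(p_F,q_F)$ by $c\psi(p,q)$ in Lemma~\ref{lem:entropy} causes a total error of $o(n\ell_\sigma)$. Summing over all links of $\sigma$, we have $\sum(1/p+1/q)=|\sigma|$, so the Cauchy--Schwarz inequality gives
\[
\sum\psi(p,q)\ge4\ell_\sigma^2/|\sigma|=\mu n\ell_\sigma.
\]
The links inside $F$ contribute at most $\ell_Fn/2$ to this sum. Hence $\mathbf H(Z)\ge(\mu-c/2-o(1))n$.

Excluding the links with a corner outside $I$ changes this entropy by $o(n)$. So the other links inside $F$ give at least $2^{(\lambda-2c)n}$ different sets $Z$. With probability $1-o(1)$ one of these is in $\ZZ$, and then the corners of that link are selected vertices of $I$. Each node carries at most $n$ ratios, so Step~1 follows.

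\emph{Step 2: forcing.}
Call $X$ \emph{bad} if $d(X)\le\lambda n$, $X$ is neither selected nor critical for $(W_1,K_1)$, and there is a square $Q\notin R_2$ at $X$, with corners in $K$, that is congruent modulo $R_1+\langle\eps\rangle$ to a signed sum of four selected vertices of $I$. A ratio occurs in $O(n^2)$ squares. By Step~1 and Lemma~\ref{lem:critical}, it suffices to show that the expected number of bad vertices is $o(N)$. Being bad does not depend on the colour of $X$. At the price of a factor $n$, we count only bad vertices of colour $2$.

For such an $X$ put $M'=M^X+X$, so that $W_1(M')=W_1\setminus\Gamma[X]$. Let $K'=K_3(M')$, and let $I'$ be the largest $(W_1(M'),F,k-2)$-core in $K'$. Each vertex other than $X$ has lost at most two neighbours in $W_1$. Therefore
\[
K_1-X\subseteq K'\subseteq K_3\qquad\text{and}\qquad I-X\subseteq I'.
\]
The congruence for $Q$ does not involve $X$, and $X$ is not critical. So $X$ is a circuit-hyperplane of $M'$ of colour $2$, with a square $Q$ that has its corners in $K'$ and satisfies the following:
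\begin{itemize}
\item $Q$ is congruent modulo $R(W_1(M'),K')+\langle\eps\rangle$ to a signed sum of four selected vertices of $I'$;
\item $Q\notin R(W_2(M')-X,K')$.
\end{itemize}
This description refers only to $M'$, the colouring, $F$ and $\ZZ$.

Apply Lemma~\ref{lem:generators} to $I'$ with $\theta=\sqrt u$. By \eqref{eq:u} we get a set $G$, independent of $\ZZ$, with $|G|\le2^{-4cn}N$. Selected vertices of $I'$ are expressed by selected vertices of $G$, and the expected number of the latter is at most $(n+1)2^{-(\lambda+c)n}N$. By Lemma~\ref{lem:irredundant}, the expected number of vertices $X$ that fit the description in a given $M'$ is at most $1+n^{O(1)}2^{-(\lambda+c)n}N$.

By Lemma~\ref{lem:cost}(b), each pair $(M',X)$ arises from at most $2^{\lambda n+o(n)}$ matroids $M$. So the expected number of bad vertices is at most $2^{\lambda n+o(n)}+2^{-cn+o(n)}N=o(N)$.
\end{proof}

\begin{proposition}\label{prop:two}
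Fix $\lambda<1/2$. Whp there are $o(N)$ pairs of ordinary vertices $X_1,X_2$ at distance $2$ such that $d(X_2)\le\lambda n$ and $\eps+Q_1+Q_2\in R_2$ for some squares $Q_1$ at $X_1$ and $Q_2$ at $X_2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:critical}, we may ignore the pairs $P=\{X_1,X_2\}$ that are critical for $(W_2,K_3)$. At the price of a factor $n^2$, we count only pairs in which both vertices have colour $3$. Put $M'=M^P+P$. The element $\eps+Q_1+Q_2$ avoids $P$, so it lies in $R(W_2(M'))$. Thus $\eps\in R(W_2(M')\cup P)$.

Let $P'$ be any pair of circuit-hyperplanes of $M'$ with $\eps\in R(W_2(M')\cup P')$. Since $M$ is consistent, $P'$ meets $P$. So $M'$ leaves $O(n^4)$ possibilities for $P$. By Lemma~\ref{lem:cost}(b), the expected number of pairs is at most $2^{(\lambda+1/2)n+o(n)}=o(N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:consistent}}\label{ss:end}

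By a diagonal argument, we can choose for each $n$ a matroid $M\in\NN$ and a colouring that satisfy all the above whp conclusions, for every rational $\lambda$ in the stated ranges.

We may assume that the upper nodes contribute at least half of the sum of $\mu$. Indeed, send $[t]$ to $[t']$ or $[t']+\eps$, where $t'$ lists the complement of $t$, according as the permutation $(t,t')$ is even or odd. This isomorphism maps squares to squares, and ratios to ratios up to $\eps$. It exchanges rows with columns and upper with lower nodes. The conclusions above are preserved when all objects are carried along by it; the sum of $D$ is $\Sigma/n+o(Nn)$ on either side.

Pass to a subsequence on which the distribution of $(\mu,D)$, for a uniformly random upper node, converges. In the limit, Lemma~\ref{lem:average} gives $\mathbb E\mu\ge\mathbb ED$. By \eqref{eq:dmax}, \eqref{eq:edges} and Lemma~\ref{lem:dense}, we have $\delta\le D\le1/2$ almost surely.

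\emph{Case 1: $D\ge\min\{\mu+c,1/2\}$ almost surely.}
Then $D\ge\mu$ almost surely, and hence $D=\mu=1/2$ almost surely. So all but $o(Nn)$ adjacent pairs $(Y,B)$ with $Y\in C$ have $d(B)=(1/2+o(1))n$. All but $o(N)$ vertices have $\Omega(n)$ neighbours in $C$, so this holds for all but $o(N)$ vertices $B$. The neighbours in $C$ of an ordinary vertex $B$ occupy at least $d(B)-n^{3/4}$ of the rows through $B$. Hence all but $o(N)$ rows meet $C$.

Take a rational $\lambda\in(1/2,1/2+c)$. All but $o(Nn^2)$ ratios are $\lambda$-deep, and every ordinary $X$ has $d(X)\le\lambda n$. By Proposition~\ref{prop:one}, all but a vanishing fraction of all squares lie in $R_2$. So for some $w,a,b,c,d$, all three squares in \eqref{eq:three} lie in $R_2$. Then $\eps\in R(W)$, although $M$ is consistent.

\emph{Case 2: $D<\min\{\mu+c,1/2\}$ with positive probability.}
There are a rational $\lambda\in[\delta,1/2)$ and an $\eta>0$ such that $\Omega(Nn)$ upper nodes have $D\le\lambda-\eta$ and $\mu\ge\lambda-c$. Call a vertex $X$ \emph{cheap} if $d(X)\le\lambda n$. For each such node $(Y,e,f)$, the vertex $Y-x+e$ is cheap for at least $\eta r$ elements $x\in Y$.

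Call $(y,e,f)$ \emph{good} if $y+e$ is cheap, $\rho(y;e,f)$ is $\lambda$-deep, and the row of $y$ contains exactly one vertex of $C$, which is settled. By \eqref{eq:edges} and Lemma~\ref{lem:settled}, there are $\Omega(Nn^2)$ good triples. There are $O(N)$ rows, so $\Omega(N)$ rows have $\Omega(n^2)$ good triples each, and such a row has $\Omega(n)$ cheap vertices. Thus there are $\Omega(Nn^3)$ tuples $(X,i,e,f)$ with $X\notin C$ cheap, $i\in X$, $e,f\notin X$, and $(X-i,e,f)$ good. By the Cauchy--Schwarz inequality, there are $\Omega(Nn^4)$ such tuples $(X,i,j,e,f)$ in which $(X-j,e,f)$ is good as well and $j\ne i$.

For such a tuple write $X=w+i+j$, and let $Y=w+j+x$ be the vertex of $C$ in the row of $X-i$. The vertices of $K$ have neighbours in $W$ and so are not in $C$. Hence $i,j,x,e,f$ are distinct. Discard the tuple if
\begin{itemize}
\item the square $Q(ji|fe)$ at $X$ is not in $R_2$; or
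\item one of $X$, $w+x+i$, $w+x+e$ is not in $K$; or
\item $w+x+f$ is not ordinary.
\end{itemize}
By Proposition~\ref{prop:one}, the first condition removes $o(Nn^4)$ tuples. The vertices in the other two conditions are neighbours of $Y$, and a given $Y$ with a given neighbour occurs in $O(n^3)$ tuples. By \eqref{eq:edges}, these conditions also remove $o(Nn^4)$ tuples.

For each remaining tuple, the square $Q(jx|ei)$ at $Y$ has its corners in $K$. It lies in $R_2$ because $Y$ is settled. Expanding gives
\begin{multline*}
Q(ji|fe)+Q(jx|ei)+Q(xf|ei)+Q(je|if)\\
=([fi]-[if])+([ie]-[ei])+([ef]-[fe])=\eps.
\end{multline*}
The last two squares are at $X_1=w+x+f$, which is ordinary, and at $X_2=w+j+e$, which is cheap. These vertices are at distance $2$, and $\eps+Q(xf|ei)+Q(je|if)\in R_2$. Each pair $(X_1,X_2)$ arises from $O(n)$ tuples, so there are $\Omega(Nn^3)$ such pairs. This contradicts Proposition~\ref{prop:two}.

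Both cases are impossible, which proves Theorem~\ref{thm:consistent}, and with it Theorems~\ref{thm:main} and~\ref{thm:tutte}.\qed

\section{Final remarks}

\subsection{The number of orientable matroids}

We verify that orientable matroids attain the lower bound in \eqref{eq:count}. The construction orients the Graham--Sloane sets \cite{GS}, in the spirit of the classical configurations given by cyclic groups on real cubic curves.

\begin{proposition}\label{prop:many}
For $2\le r\le n-2$, at least $2^{\binom nr/n}$ sparse paving matroids of rank $r$ on $E$ are orientable.
\end{proposition}

\begin{proof}
Put $g(X)=\sin\bigl(\pi(\sum_{x\in X}x-s)/n\bigr)$. The zeros of $g$ form a stable set, and we choose the integer $s$ so that there are at least $\binom nr/n$ of them. Let $\chi$ be the alternating map that equals the sign of $g$ on increasing tuples.

For $a<b<c<d$ outside $w$, let $g_1,g_2,g_3$ be the products of the values of $g$ for the pairings $ab|cd$, $ac|bd$ and $ad|bc$. Then
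\[
g_2-g_1=\sin\tfrac{\pi(d-a)}n\sin\tfrac{\pi(c-b)}n>0,\qquad g_3-g_2=\sin\tfrac{\pi(d-c)}n\sin\tfrac{\pi(b-a)}n>0.
\]
So $g_1,-g_2,g_3$ include both signs. Up to a common sign, their signs are the terms of \eqref{eq:GP}. Both signs are still present if any set of zeros of $g$ is given non-zero values.
\end{proof}

Our proof gives no rate of convergence in Theorem~\ref{thm:main}. We do not know whether the number of orientable matroids is at most $m(n)^{1-\gamma}$ for some $\gamma>0$.

\subsection{Related conjectures}

The relations supplied by Proposition~\ref{prop:one} may involve circuit-hyperplanes that are far apart in the Johnson graph. For this reason the proof does not produce a non-orientable minor of bounded size, and it leaves Conjecture~\ref{conj:minor} open for the Fano plane.

\subsection{An additional conjecture}

Theorem~\ref{thm:tutte} says nothing about tracts in which $-1=1$. If both $1+1$ and $1+1+1$ are null in a tract, then the indicator function of the bases is a weak representation of every matroid. We expect this to be the only exception.

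\begin{conjecture}
Almost every matroid is weakly representable only over those tracts in which $1+1$ and $1+1+1$ are null.
\end{conjecture}

It would suffice to find, in almost every matroid, six bases for which all three squares in \eqref{eq:three} lie in $R(W(M))$.

\end{document}
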